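# On the Number of Flow-Augmentations Needed for Rooted Cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flow-augmentation adds undeletable arcs to a digraph so that an unknown minimal cut of size at most $k$ becomes a minimum cut. For cuts between two given vertices, it succeeds with a probability that depends only on $k$. Anand, Saranurak and Wang recently extended the technique to *rooted* cuts, which separate a root from some unspecified vertex. Their construction is randomized and loses a factor $n^{o(1)}$ on $n$-vertex graphs. We determine whether either feature is necessary.

We construct deterministically $2^{O(k^2\log k)}\log n$ augmentations such that every minimal rooted cut of size at most $k$ is minimum under one of them. For a fixed sink we obtain $2^{O(k^2\log k)}$ augmentations, with no dependence on $n$.

For rooted cuts the dependence on $n$ cannot be removed. Already for $k=3$ and outerplanar graphs, $\Omega(\log n/\log\log n)$ augmentations are needed, and no randomized procedure has success probability better than $O(\log\log n/\log n)$. For every fixed $k\ge 3$, the cost of not knowing the sink is therefore $(\log n)^{1-o(1)}$.

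## 1 Introduction

Flow-augmentation, due to Kim, Kratsch, Pilipczuk and Wahlström [11], reduces the search for an inclusion-minimal cut of small size to the search for a minimum cut. An *augmentation* of a digraph $G=(V,E)$ is a set $A\subseteq V\times V$, and $G+A$ is obtained by adding these pairs as undeletable arcs. We say that $A$ *captures* an $s$–$t$ cut $Z$ of $G$ if $Z$ is a minimum $s$–$t$ cut of $G+A$. Kim et al. sample an augmentation that captures any fixed minimal $s$–$t$ cut of size at most $k$ with probability $2^{-O(k^4\log k)}$. Their deterministic version lists $2^{O(k^4\log k)}(\log n)^{O(k^3)}$ augmentations. The technique has given fixed-parameter algorithms for Chain SAT and Weighted Directed Feedback Vertex Set [11], and for Directed Multicut with three terminal pairs [9].

This paper concerns cuts for which no sink is specified. A *rooted cut* is a set of arcs whose deletion leaves some vertex unreachable from a root $s$. Such cuts, in $G$ and in its reverse, describe all ways to destroy strong connectivity. An augmentation captures a rooted cut $Z$ if $Z$ is a minimum rooted cut of $G+A$.

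Anand, Saranurak and Wang [1] introduced rooted flow-augmentation and used it to build fault-tolerant oracles for strong connectivity. They capture each minimal rooted cut of size at most $k$ with probability $2^{-O(k^4\log k)}n^{-o(1)}$. Their theorem leaves two questions open. Can the probability be made independent of $n$, as it is for a fixed sink? And is there a deterministic version? They remark that their approach "seems intrinsically random".

**Our contribution.** We answer the first question negatively and the second positively. The task we study is the following.

> **Rooted Flow-Augmentation**
> **Input:** A digraph $G$, a root $s$, and an integer $k$.
> **Parameter:** $k$.
> **Task:** Find a small family of augmentations that together capture all minimal rooted cuts of size at most $k$.

A family of size $N$ gives success probability $1/N$, by choosing a member uniformly at random.

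*Upper bounds.* We compute a family of size $2^{O(k^2\log k)}\log n$ in deterministic fixed-parameter time (Theorem 3). This requires a deterministic flow-augmentation for a fixed sink that loses nothing in $n$, so we first give one with $2^{O(k^2\log k)}$ augmentations (Theorem 2). Its proof does not use [11]. We describe the known parts of the two sides of a cut as prefixes of a few vertex sequences. Guessing the prefix lengths would be too expensive, and we guess only how much flow each sequence contributes. The choices of lengths with the same contributions can all be served by one augmentation.

*Lower bounds.* We give outerplanar digraphs with a family of minimal rooted cuts of size three, of which any augmentation captures only an $O(\log\log n/\log n)$ fraction (Theorem 4). This bound needs no complexity assumption. Three is the smallest size for which such a bound can hold, since two augmentations suffice for $k\le 2$. For $k\ge3$, a factor $\log\log n$ remains between our upper and lower bounds. For the *many-graph* form of the problem, on which the oracles of [1] are based, our bounds match: the optimal dependence on $n$ is $\Theta(\log n)$.

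**Related work.** We use three ideas from [1]. A minimal rooted cut has a strongly connected sink side. Strong components inside important separators overlap little. Arcs from a sink to all vertices of a region turn an $s$–$t$ guarantee into a rooted one. The algorithm of [1] is recursive and loses a factor at every level, whereas ours selects one level of a fixed hierarchy.

The hitting sets that define our levels are relatives of detection sets and sample sets [13, 8]. The lattice argument behind Theorem 1 follows the classical treatment of equilibria in markets with substitutes [10, 7], together with monotonicity properties of submodular minimization [15]. The recursive conflicts in our lower bound resemble those in Burling's graphs and their weighted analysis [2, 16]. For undirected graphs and a fixed sink, success probability $2^{-O(k\log k)}$ was obtained in [12].

**Organization.** Section 2 fixes notation. Section 3 states the result on flows between prefixes, and Section 4 derives both upper bounds from it. Section 5 presents the lower bounds, and Section 6 lists open problems. Full proofs are in Appendices A–C.

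## 2 Preliminaries

Digraphs are finite and may have parallel arcs. We write $n=|V|$, $|G|=|V|+|E|$ and $[k]=\{1,\dots,k\}$. Logarithms are binary, and we assume $k\ge2$. The arcs of $G$ leaving and entering $X\subseteq V$ form the sets $\delta^+(X)$ and $\delta^-(X)$, of sizes $d^+(X)$ and $d^-(X)$. A cut of $G+A$ may contain only arcs of $G$. For $C\subseteq V\setminus\{s\}$, the graph $G_C$ is obtained by contracting $V\setminus C$ into $s$.

For disjoint sets $U,U'\subseteq V$ let
$$\lambda(U,U')=\min\{d^+(X): U\subseteq X\subseteq V\setminus U'\}.$$
A set attaining the minimum is *tight for* $(U,U')$. By submodularity of $d^+$, tight sets are closed under union and intersection. The following consequence of counting is used repeatedly.

**Observation 1.** *Suppose no arc of $A$ leaves $X$. Take $d^+(X)$ paths of $G+A$ that start in $X$, end outside $X$, and pairwise share no arc of $G$. Then every arc of $\delta^+(X)$ lies on one of these paths. That path is inside $X$ before the arc and outside $X$ after it.*

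We use the enumeration of important separators [14, 4, 5], see [6, Chapter 8]. The statement below is the usual one, applied to the reverse graph.

**Proposition 1.** *Given $Q\subseteq V$ and $v\notin Q$, one can compute in time $4^k|G|^{O(1)}$ at most $4^k$ sets $R\subseteq V\setminus Q$, each with $v\in R$ and $d^-(R)\le k$, with the following property. If $v\in R_0\subseteq V\setminus Q$, $d^-(R_0)\le k$, and every vertex of $R_0$ reaches $v$ in $G[R_0]$, then $R_0$ is contained in one of the computed sets.*

## 3 Combinatorial properties of flows between prefixes

Our algorithm will know a few vertex sequences that begin on the source side of the unknown cut, and a few that begin on its sink side. It will not know where they change sides. We show that this information is not needed.

**Definition 1.** Let $\Sigma=(\sigma_1,\dots,\sigma_p)$ and $\Theta=(\tau_1,\dots,\tau_q)$ be lists of vertex sequences. A *position* is a pair $(x,y)$ of integer vectors with $0\le x_a\le|\sigma_a|$ and $0\le y_b\le|\tau_b|$. Let $\Sigma[x]$ be the union over $a\in[p]$ of the first $x_a$ vertices of $\sigma_a$, and define $\Theta[y]$ in the same way. A set $X$ *respects* $(x,y)$ if $\Sigma[x]\subseteq X$ and $\Theta[y]\cap X=\emptyset$.

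Write $x|_a$ for the vector obtained from $x$ by setting all entries after the $a$-th to zero.

**Definition 2.** If $\Sigma[x]\cap\Theta[y]=\emptyset$, the *value* of $(x,y)$ is $\lambda(\Sigma[x],\Theta[y])$. Its *profile* is the pair $(\alpha,\beta)$ given by
$$\begin{aligned}
\alpha_a&=\lambda(\Sigma[x|_a],\Theta[y])-\lambda(\Sigma[x|_{a-1}],\Theta[y]) && (a\in[p]),\\
\beta_b&=\lambda(\Sigma[x],\Theta[y|_b])-\lambda(\Sigma[x],\Theta[y|_{b-1}]) && (b\in[q]).
\end{aligned}$$

Both vectors are nonnegative, and the entries of each sum to the value. One augmentation serves all positions with a given profile.

**Theorem 1.** *There is a polynomial-time algorithm* Augment *that takes $G,s,t,\Sigma,\Theta$ and nonnegative integer vectors $\alpha,\beta$ with the same sum $\kappa$, and returns an augmentation $A$ such that:*

1. *every $s$–$t$ cut of $G+A$ has at least $\kappa$ arcs;*
2. *if $X$ respects some position with profile $(\alpha,\beta)$, then no arc of $A$ leaves $X$.*

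Profiles change in a restricted way when a sequence is appended to $\Theta$. This will keep the number of guesses small.

**Lemma 1.** *Let $(x,y)$ have value $\kappa$ and profile $(\alpha,\beta)$. Append a sequence to $\Theta$ and an entry to $y$, and suppose that the new position has value $\kappa'$ and profile $(\alpha',\beta')$. Then $\alpha'\ge\alpha$ coordinatewise, and $\beta'=(\beta,\kappa'-\kappa)$.*

## 4 Deterministic flow-augmentation

### 4.1 A fixed sink

A *side* is a set $Y$ with $s\in Y$ and $t\notin Y$. It is *clean* if the head of every arc of $\delta^+(Y)$ reaches $t$ in $G-Y$. Let $\Sigma(Y)$ be the union, over the sequences of $\Sigma$, of their longest prefixes contained in $Y$. We call $Y$ *$\Sigma$-linked* if $\lambda(\Sigma(Y),V\setminus Y)=d^+(Y)$.

For a clean $\Sigma$-linked side, only the sink sequences are missing. We find them one at a time by reversing a path of a maximum flow, as shown in Algorithm 1.

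> **Algorithm 1.** Link$(\Sigma)$
>
> 1. Guess integers $1\le\kappa_1<\dots<\kappa_\ell\le k$ and a word $w\in[p]^k$. Let $\Theta$ consist of the single sequence $(t)$.
> 2. For $r=1,\dots,\ell$:
>    - let $\alpha_a$ count the occurrences of $a$ among the first $\kappa_r$ letters of $w$;
>    - let $\beta=(\kappa_1,\kappa_2-\kappa_1,\dots,\kappa_r-\kappa_{r-1})$;
>    - let $A_r$ be the output of Augment on $\Sigma,\Theta,\alpha,\beta$;
>    - abandon this branch unless the maximum $s$–$t$ flow in $G+A_r$ has value $\kappa_r$;
>    - if $r<\ell$, compute such a flow as $\kappa_r$ simple paths, guess one of them, and append its reverse to $\Theta$.
> 3. Output $A_\ell$.

Guessing means trying all possibilities.

**Lemma 2.** *Let $\Sigma$ have $p\le k$ sequences, the first of which is $(s)$. Then* Link$(\Sigma)$ *has at most $(2k^2)^k$ branches, each taking polynomial time. For every clean $\Sigma$-linked side $Y$ with $1\le d^+(Y)\le k$, some branch outputs an augmentation that captures $\delta^+(Y)$ and has no arc leaving $Y$.*

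Now let $X$ be the source side of an arbitrary minimal cut. The largest tight set $Y$ for $(\Sigma(X),V\setminus X)$ is clean and $\Sigma$-linked, so Lemma 2 applies to it. If $Y\ne X$, then one path of the resulting flow enters $X\setminus Y$. We append that path to $\Sigma$, discard the augmentation, and start again. Each repetition increases $\lambda(\Sigma(X),V\setminus X)$.

**Theorem 2.** *Given $G,s,t,k$, one can compute deterministically, in time $2^{O(k^2\log k)}|G|^{O(1)}$, a family of $2^{O(k^2\log k)}$ augmentations that together capture all minimal $s$–$t$ cuts of size at most $k$.*

### 4.2 Rooted cuts

We will apply Theorem 2 to many disjoint regions at once. The following observation from [1] explains what a region must contain.

**Lemma 3.** *Every minimal rooted cut $Z$ equals $\delta^-(S)$ for a nonempty strongly connected set $S\subseteq V\setminus\{s\}$. If $t\in S\subseteq C\subseteq V\setminus\{s\}$, then $Z$ is a minimal $s$–$t$ cut of $G_C$.*

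**Definition 3.** Let $Q\subseteq V\setminus\{s\}$. A *$Q$-cell* is a strong component $C$ of $G[R]$, for some $R\subseteq V\setminus(Q\cup\{s\})$ with $d^-(R)\le k$. We call $R$ a *hull* of $C$.

A cell may have many entering arcs. However, a strongly connected set that meets it and extends beyond it must use one of the few arcs entering its hull. The next lemma is essentially from [1].

**Lemma 4.** *Let $Q\subseteq V\setminus\{s\}$.*

1. *Let $C$ be a $Q$-cell with hull $R$. If a strongly connected set $D\not\subseteq C$ meets $C$, then $D$ contains both ends of an arc of $\delta^-(R)$.*
2. *Every vertex lies in at most $4^k$ inclusion-maximal $Q$-cells. All maximal $Q$-cells, each with a hull, can be computed in time $4^k|G|^{O(1)}$.*

We next thin out a set of candidate sinks, so that a cell avoiding the new candidates contains only a few of the old ones.

**Lemma 5 (Halving lemma).** *Given $Q\subseteq V\setminus\{s\}$, one can compute in time $4^k|G|^{O(1)}$ a set $Q'\subseteq V\setminus\{s\}$ with $|Q'|\le|Q|/2$ such that every $Q'$-cell contains at most $2k+1$ vertices of $Q$.*

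Starting from $V\setminus\{s\}$ and halving repeatedly gives $O(\log n)$ levels. Each cut is handled at the last level that meets its set $S$. This is the only place where $n$ enters the size of our family.

Disjointness of the regions is not enough, because a small cut could enclose parts of several regions. It suffices to order the regions so that all arcs between them go forward.

**Definition 4.** A *layout* is a list $(C_1,t_1),\dots,(C_m,t_m)$, where the sets $C_i\subseteq V\setminus\{s\}$ are disjoint, $t_i\in C_i$, and no arc of $G$ goes from $C_j$ to $C_i$ with $j>i$. It *isolates* $S$ if $t_i\in S\subseteq C_i$ for some $i$.

**Lemma 6.** *In time $2^{O(k)}|G|^{O(1)}$ one can compute at most $(2k+1)(2k4^k+1)(\lfloor\log n\rfloor+1)$ layouts such that every nonempty strongly connected set $S\subseteq V\setminus\{s\}$ with $d^-(S)\le k$ is isolated by one of them.*

The last lemma combines the augmentations of the individual regions.

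**Lemma 7.** *Fix a layout and an integer $\kappa$. For each $i$ let $A_i\subseteq(C_i\cup\{s\})\times C_i$ be such that every $s$–$t_i$ cut of $G_{C_i}+A_i$ has at least $\kappa$ arcs. Put*
$$A=\bigcup_i\bigl(A_i\cup(\{t_i\}\times C_i)\bigr)\ \cup\ \Bigl(\{s\}\times\bigl(V\setminus\textstyle\bigcup_i C_i\bigr)\Bigr).$$
*Then every rooted cut of $G+A$ has at least $\kappa$ arcs, and every $s$–$t_i$ cut of $G_{C_i}+A_i$ is a rooted cut of $G+A$.*

Together these lemmas give the main upper bound.

**Theorem 3.** *Given $G,s,k$, one can compute deterministically, in time $2^{O(k^2\log k)}|G|^{O(1)}$, a family of $2^{O(k^2\log k)}\log n$ augmentations that together capture all minimal rooted cuts of size at most $k$.*

**The many-graph form.** In this variant from [1], an output consists of disjoint sets $C_i$, sinks $t_i\in C_i$, and augmentations $A_i$ of the graphs $G_{C_i}$. It succeeds for $Z$ if, for some $i$, the set $Z$ is a minimum rooted cut of $G_{C_i}+A_i$ that separates $t_i$ from $s$. The proof of Theorem 3 also gives $2^{O(k^2\log k)}\log n$ such outputs that together succeed for all minimal rooted cuts of size at most $k$.

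## 5 Lower bounds for flow-augmentation

The hard graph is a bidirected cycle with one-way chords. Take a complete binary tree of depth $d$ and list its nodes in post-order: left subtree, right subtree, then the node itself. Join consecutive nodes by arcs in both directions, and join $s$ in the same way to the first and last node. Finally add a *chord* from every internal node to its left child. Call the result $G_d$. It has $n=2^{d+1}$ vertices, and it is outerplanar because the chords do not cross.

For an internal node $v$ and a leaf $y$ of its left subtree, the interval from $y$ to the predecessor of $v$ has three entering arcs. Capturing one such cut at $v$ rules out all cuts at ancestors of $v$ whose interval starts in the right subtree of $v$. These losses accumulate over the $d$ levels.

**Theorem 4.** *Let $d\ge 2$.*

1. *The graph $G_d$ has a family of minimal rooted cuts of size three, of which every augmentation captures at most a fraction $(2\log d+4)/d$.*
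2. *The bidirected cycle on $2^d+1$ vertices has a family of minimal rooted cuts of size two such that every many-graph output succeeds for at most a fraction $4/d$ of them.*

By averaging, these fractions bound the worst-case success probability of every randomized procedure, whatever its running time. Their reciprocals are lower bounds on the size of every deterministic family. Size three is necessary in the first part.

**Proposition 2.** *In every digraph, two augmentations together capture all minimal rooted cuts of size at most two.*

## 6 Conclusion

With a fixed sink, the number of augmentations needed is bounded by a function of $k$. Without one, it must grow with $n$ as soon as $k\ge3$. For each such $k$, the worst case lies between $\Omega(\log n/\log\log n)$ and $O(\log n)$, and the upper bound needs no randomness.

We have not closed the remaining factor $\log\log n$. By the second part of Theorem 4, an improved upper bound cannot come from a reduction to disjoint regions with one sink each. We also do not know the optimal dependence on $k$. The reduction in Section 4.2 costs only $2^{O(k)}\log n$, so improvements of Theorem 2 down to $2^{O(k)}$ would carry over to rooted cuts.

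## A On positions with a given profile

Order positions by $(x,y)\preceq(x',y')$ if $x\le x'$ and $y\ge y'$. The join of two positions takes maxima in $x$ and minima in $y$, and the meet does the opposite.

It is convenient to extend the value to all positions. Write $\sigma_a(i)$ for the $i$-th vertex of $\sigma_a$. For a positive integer $M$, a position $u=(x,y)$ and a set $Y\subseteq V$, let
$$F(u,Y)=d^+(Y)+M\,\bigl|\{(a,i): i\le x_a,\ \sigma_a(i)\notin Y\}\bigr|+M\,\bigl|\{(b,j): j\le y_b,\ \tau_b(j)\in Y\}\bigr|.$$
Put $\varphi(u)=\min_{Y\subseteq V}F(u,Y)$, which can be found by one minimum-cut computation [3]. Define
$$\mu_a(u)=\varphi(x|_a,y)-\varphi(x|_{a-1},y),\qquad \nu_b(u)=\varphi(x,y|_b)-\varphi(x,y|_{b-1}).$$
The choices $Y=\emptyset$ and $Y=V$ show that $\varphi(0,y)=\varphi(x,0)=0$. Hence
$$\sum_a\mu_a(u)=\varphi(u)=\sum_b\nu_b(u).\tag{1}$$

If $u$ has a value smaller than $M$, then $\varphi(u)$ is that value, since every set not respecting $u$ costs at least $M$. The same holds after shortening any prefixes. In this case $(\mu(u),\nu(u))$ is the profile of $u$.

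**Lemma 8.** *Let $u=(x,y)\preceq u'=(x',y')$.*

1. *If $x_a=x'_a$, then $\mu_a(u)\ge\mu_a(u')$.*
2. *If $y_b=y'_b$, then $\nu_b(u)\le\nu_b(u')$.*

*Proof.* We first show that $\varphi$ is submodular. For each $a,i$ add to $G$ a vertex $g_{a,i}$ with an arc of capacity $M$ to $\sigma_a(i)$. For each $b,j$ add a vertex $h_{b,j}$ with an arc of capacity $M$ from $\tau_b(j)$. Then $F((x,y),Y)$ is the capacity leaving
$$Y\cup\{g_{a,i}:i\le x_a\}\cup\{h_{b,j}:j>y_b\}.$$
Submodularity of cut capacity gives, for all positions $u_1,u_2$,
$$F(u_1,Y_1)+F(u_2,Y_2)\ge F(u_1\wedge u_2,Y_1\cap Y_2)+F(u_1\vee u_2,Y_1\cup Y_2).$$
Choosing minimizers $Y_1,Y_2$ yields $\varphi(u_1)+\varphi(u_2)\ge\varphi(u_1\wedge u_2)+\varphi(u_1\vee u_2)$.

For the first statement apply this to $(x|_a,y)$ and $(x'|_{a-1},y')$. Their meet is $(x|_{a-1},y)$ and their join is $(x'|_a,y')$. For the second apply it to $(x',y'|_b)$ and $(x,y|_{b-1})$. Their meet is $(x,y|_b)$ and their join is $(x',y'|_{b-1})$. Rearranging gives the two inequalities. ∎

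*Proof of Lemma 1.* Work with the extended list and $M=\kappa'+1$. If $j$ is the appended entry, then $(x,(y,j))\preceq(x,(y,0))$, so Lemma 8 gives $\alpha'\ge\alpha$. The formula for $\beta'$ is immediate from Definition 2. ∎

From now on fix $\alpha,\beta$ with common sum $\kappa$, and let $M=\kappa+1$. Call $u$ an *equilibrium* if $\mu(u)=\alpha$ and $\nu(u)=\beta$. Every position with profile $(\alpha,\beta)$ is an equilibrium.

**Lemma 9.** *The join of two equilibria is an equilibrium.*

*Proof.* Let $w$ be the join. In each coordinate, $w$ agrees with one of the two equilibria, and it lies above both. Lemma 8 gives $\mu(w)\le\alpha$ and $\nu(w)\ge\beta$. By (1),
$$\kappa\ge\sum_a\mu_a(w)=\sum_b\nu_b(w)\ge\kappa,$$
so all these inequalities are equalities. ∎

**Lemma 10.** *Given a position $u_0$, one can in polynomial time find the least equilibrium $u\succeq u_0$, or conclude that there is no equilibrium above $u_0$.*

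*Proof.* Start with $u=u_0$. If some $\mu_a(u)<\alpha_a$, increase $x_a$ by one. Otherwise, if some $\nu_b(u)>\beta_b$, decrease $y_b$ by one. Repeat, and report failure if a coordinate leaves its range. The number of steps is linear in the total length of the sequences.

Let $e\succeq u_0$ be any equilibrium. We claim that $u\preceq e$ throughout. If $u\preceq e$ and $\mu_a(u)<\alpha_a=\mu_a(e)$, then by Lemma 8 the positions $u$ and $e$ differ in coordinate $x_a$. Increasing $x_a$ therefore preserves $u\preceq e$. The second part of Lemma 8 gives the same conclusion for the other kind of step. In particular, the process fails only if no such $e$ exists.

If it stops without failing, then $\mu(u)\ge\alpha$ and $\nu(u)\le\beta$. By (1), $u$ is an equilibrium, and by the claim it is the least one above $u_0$. ∎

*Proof of Theorem 1.* If no equilibrium exists, return $\{(s,t)\}$; both conditions are then vacuous. Otherwise use Lemma 10 to compute the least equilibrium $u^0=(x^0,y^0)$. For each $b\in[q]$ and $j\in[|\tau_b|]$, also compute the least equilibrium $u^{b,j}=(x^{b,j},y^{b,j})$ whose coordinate $y_b$ is less than $j$, if there is one. For this, start from $x=0$ and $y_b=j-1$, with all other entries of $y$ maximal. Let $A$ consist of:

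- the arcs from $s$ to all vertices of $\Sigma[x^0]$;
- the arcs from $\tau_b(j)$ to all vertices of $\Sigma[x^{b,j}]$, if $u^{b,j}$ exists;
- the arc from $\tau_b(j)$ to $t$, if $u^{b,j}$ does not exist.

For the first condition, let $Z$ be an $s$–$t$ cut of $G+A$, and let $Y$ be the set reachable from $s$ in $(G+A)-Z$. No arc of $A$ leaves $Y$ and $t\notin Y$. Hence $u^{b,j}$ exists whenever $\tau_b(j)\in Y$. Let $w=(x,y)$ be the join of $u^0$ and all these $u^{b,j}$, which is an equilibrium by Lemma 9.

The arcs of $A$ ensure that $\Sigma[x]\subseteq Y$. Moreover, $y_b<j$ whenever $\tau_b(j)\in Y$, so $\Theta[y]\cap Y=\emptyset$. Thus
$$|Z|\ge d^+(Y)=F(w,Y)\ge\varphi(w)=\kappa.$$

For the second condition, let $X$ respect an equilibrium $u=(x,y)$. Since $u^0\preceq u$, we have $\Sigma[x^0]\subseteq X$. If $\tau_b(j)\in X$, then $y_b<j$. So $u^{b,j}$ exists and $u^{b,j}\preceq u$, which gives $\Sigma[x^{b,j}]\subseteq X$. Hence no arc of $A$ leaves $X$. ∎

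## B Proofs for Section 4

### B.1 Proof of Lemma 2

There are at most $2^k$ choices for the integers $\kappa_r$, at most $k^k$ words, and at most $k^k$ ways to choose the paths. This bounds the number of branches.

Fix $Y$ and put $\theta=d^+(Y)$. Let $x$ record the longest prefixes contained in $Y$, so that $\Sigma[x]=\Sigma(Y)$. We construct lists $\Theta_1,\Theta_2,\dots$, where $\Theta_1$ consists of $(t)$. Given $\Theta_r$, let $y^r$ record its longest prefixes disjoint from $Y$, and put $B_r=\Theta_r[y^r]$. Let $\kappa_r$ be the value of $(x,y^r)$, and let $A_r$ be the output of Augment for its profile.

Since $Y$ respects $(x,y^r)$, we have $\kappa_r\le\theta$. Also $\kappa_1\ge1$: linkedness gives a path from $\Sigma(Y)$ to the head of an arc of $\delta^+(Y)$, and cleanness continues it to $t$. If $\kappa_r=\theta$, then $A_r$ has the required properties by Theorem 1, and we stop.

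*Claim.* For every $r$, some tight set for $(\Sigma(Y),B_r)$ contains $Y$.

Indeed, let $W_0$ be tight. Since $\Sigma(Y)\subseteq W_0\cap Y\subseteq Y$, linkedness gives $d^+(W_0\cap Y)\ge d^+(Y)$. Submodularity then gives $d^+(W_0\cup Y)\le d^+(W_0)$. As $W_0\cup Y$ avoids $B_r$, it is tight. This proves the claim.

Suppose that $\kappa_r<\theta$, and let $W$ be the smallest tight set for $(\Sigma(Y),B_r)$ that contains $Y$. It respects $(x,y^r)$, so no arc of $A_r$ leaves it. By Theorem 1, the maximum flow in $G+A_r$ therefore has value exactly $\kappa_r=d^+(W)$.

Since $d^+(W)<d^+(Y)$, some arc of $\delta^+(Y)$ has its head in $W\setminus Y$. Follow a path from this head to $t$ in $G-Y$. It leaves $W$ through an arc whose tail $v$ lies in $W\setminus Y$. By Observation 1, one of the $\kappa_r$ computed flow paths uses this arc and stays outside $W$ afterwards. Append the reverse of that path to obtain $\Theta_{r+1}$. Its prefix from $t$ to $v$ avoids $Y$, so $B_{r+1}\supseteq B_r\cup\{v\}$.

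We have $\kappa_{r+1}>\kappa_r$. Otherwise, the set $W'\supseteq Y$ given by the claim for $B_{r+1}$ would also be tight for $(\Sigma(Y),B_r)$. Then $W\subseteq W'$, although $v\in W\setminus W'$.

The construction thus stops with $1\le\kappa_1<\dots<\kappa_\ell=\theta$. By Lemma 1, the vectors $\beta$ of the successive profiles have the form used in Algorithm 1, and the vectors $\alpha$ are nondecreasing with sums $\kappa_1,\dots,\kappa_\ell$. The latter are therefore the letter counts of prefixes of a single word in $[p]^k$. Hence one branch of the algorithm follows our construction. ∎

### B.2 Proof of Theorem 2

Start with the list $\Sigma$ consisting of $(s)$, and run Link$(\Sigma)$. Add every output $A$ to the family. If $\Sigma$ has fewer than $k$ sequences, compute a maximum flow of $G+A$ as at most $k$ simple paths. For each of these paths, recurse with the path appended to $\Sigma$.

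The recursion has depth at most $k$ and branching at most $k(2k^2)^k$, which gives the bounds on size and time. We also include the empty augmentation, which handles the empty cut.

Let $Z\ne\emptyset$ be a minimal $s$–$t$ cut of size at most $k$, and let $X$ be the set reachable from $s$ in $G-Z$. By minimality, $Z=\delta^+(X)$, and every $e\in Z$ lies on a simple $s$–$t$ path that avoids $Z\setminus\{e\}$. Such a path stays outside $X$ after $e$, so $X$ is clean.

We follow one branch of the recursion. For its $j$-th list $\Sigma_j$, let $\theta_j=\lambda(\Sigma_j(X),V\setminus X)$, and let $Y_j$ be the largest tight set for this pair. Then $1\le\theta_j\le|Z|$. Since $\Sigma_j(X)\subseteq Y_j\subseteq X$, we have $\Sigma_j(Y_j)=\Sigma_j(X)$. Tightness now shows that $Y_j$ is $\Sigma_j$-linked.

The side $Y_j$ is also clean. To see this, take $\theta_j$ arc-disjoint paths from $\Sigma_j(X)$ to $V\setminus X$, each stopped at its first vertex outside $X$. By Observation 1, the head of every arc of $\delta^+(Y_j)$ reaches the head of an arc of $Z$ in $G-Y_j$. From there it reaches $t$ in $G-X$.

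By Lemma 2, some output $A$ of Link$(\Sigma_j)$ captures $\delta^+(Y_j)$ and has no arc leaving $Y_j$. If $Y_j=X$, we are done.

Otherwise $X$ is not tight, so $\theta_j<|Z|$. Since all of $X$ is reachable from $s$ in $G[X]$, some arc goes from $Y_j$ to a vertex $v\in X\setminus Y_j$. By Observation 1, one of the computed flow paths of $G+A$ uses this arc and lies in $Y_j$ before it. Let $\Sigma_{j+1}$ be obtained by appending this path. Then $\Sigma_{j+1}(X)\supseteq\Sigma_j(X)\cup\{v\}$. No tight set for the old pair contains $v$, so $\theta_{j+1}>\theta_j$.

Consequently $j\le\theta_j\le k$ throughout, and we reach $Y_j=X$ within the allowed depth. ∎

### B.3 Proof of Lemma 3

Let $U$ be the set unreachable from $s$ in $G-Z$. Let $S$ be a strong component of $G[U]$ that has no entering arc from $U\setminus S$. Then $\delta^-(S)\subseteq\delta^-(U)\subseteq Z$. Since $\delta^-(S)$ is a rooted cut, minimality gives $\delta^-(S)=Z$.

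If $t\in S\subseteq C$, then $Z$ separates $t$ from $s$ in $G_C$. For each $e\in Z$, minimality gives an $s$–$t$ path in $G$ avoiding $Z\setminus\{e\}$. Its image in $G_C$ shows that $Z\setminus\{e\}$ is not an $s$–$t$ cut there. ∎

### B.4 Proof of Lemma 4

For the first part, $C\cup D$ is strongly connected and strictly contains the strong component $C$ of $G[R]$. Hence $D\not\subseteq R$. A path in $G[D]$ from $D\setminus R$ to $D\cap C$ uses an arc entering $R$.

For the second part, fix $v\notin Q\cup\{s\}$ and apply Proposition 1 to $v$ and $Q\cup\{s\}$. For each computed set $R$, record the strong component of $v$ in $G[R]$. This gives at most $4^k$ cells.

Let $C\ni v$ be any $Q$-cell, with hull $R_1$. Let $R_0$ be the set of vertices that reach $v$ in $G[R_1]$. Then $C\subseteq R_0$ and $\delta^-(R_0)\subseteq\delta^-(R_1)$. So $R_0$ lies in a computed set, and $C$ lies in a recorded cell. In particular, every maximal cell containing $v$ is recorded for $v$. It remains to do this for all $v$ and keep the inclusion-maximal recorded cells. ∎

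### B.5 Proof of Lemma 5

Call a set *heavy* if it contains at least $2k+2$ vertices of $Q$. For a cell $C$ with hull $R$, let $N(C,R)$ consist of the heads of the arcs in $\delta^-(R)$ and one arbitrary vertex of $C$. This set has at most $k+1$ vertices and does not contain $s$.

Start with $Q'=\emptyset$. While a heavy $Q'$-cell exists, do the following.

1. Choose a heavy $Q'$-cell $C$ with a hull $R$.
2. While some heavy $(Q'\cup N(C,R))$-cell meets $C$, replace $(C,R)$ by that cell and its hull.
3. *Select* $C$, and add $N(C,R)$ to $Q'$.

Both tests need only inspect maximal cells, so Lemma 4 implements them. A replacement cell in step 2 is again a $Q'$-cell. It avoids $N(C,R)$, so by the first part of Lemma 4 it is a proper subset of $C$. Step 2 therefore makes at most $n$ replacements.

After step 3, no heavy $Q'$-cell meets the selected set $C$. This remains true as $Q'$ grows, because enlarging $Q'$ creates no new cells. The selected sets are therefore pairwise disjoint and heavy, and there are at most $|Q|/(2k+2)$ of them. Each contributes at most $k+1$ vertices, which gives $|Q'|\le|Q|/2$. At termination no $Q'$-cell is heavy. ∎

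### B.6 Proof of Lemma 6

Let $Q_0=V\setminus\{s\}$, and obtain $Q_{i+1}$ from $Q_i$ by Lemma 5. For $L=\lfloor\log n\rfloor+1$ we have $Q_L=\emptyset$.

Fix $0\le i<L$ and compute the maximal $Q_{i+1}$-cells, with a hull $R_C$ for each cell $C$. Say that $C$ *points to* another such cell if the latter contains the tail of an arc of $\delta^-(R_C)$. By Lemma 4, each cell points to at most $k4^k$ others. The underlying undirected graph is thus $2k4^k$-degenerate, and we color it properly with $2k4^k+1$ colors.

Let $U$ be the union of the cells of one color. We claim that each cell $C$ of this color is a strong component of $G[U]$. Otherwise, by Lemma 4, the strong component containing $C$ contains the tail of an arc entering $R_C$. This tail lies outside $C$, so it belongs to another cell of the same color. Then $C$ points to that cell, a contradiction.

The cells of one color are therefore disjoint and can be ordered topologically. For each $j\in[2k+1]$, form a layout from them by choosing as the sink of $C$ the $j$-th vertex of $C\cap Q_i$, in some fixed order. Cells with fewer than $j$ such vertices are omitted. Ranging over levels, colors and $j$ gives the stated number of layouts.

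Finally let $S$ be as in the lemma, and let $i<L$ be the largest index with $S\cap Q_i\ne\emptyset$. Then $S$ is a $Q_{i+1}$-cell, with itself as hull, and lies in a maximal one $C$. By Lemma 5, $|C\cap Q_i|\le2k+1$. One of our layouts therefore contains $C$ with a sink in $S\cap Q_i$. ∎

### B.7 Proof of Lemma 7

Let $Z$ be a rooted cut of $G+A$, and let $U\ne\emptyset$ be the set unreachable from $s$ in $(G+A)-Z$. No arc of $A$ enters $U$, and $\delta^-(U)\subseteq Z$. In particular $U\subseteq\bigcup_iC_i$.

Take the least $i$ for which $U_i=U\cap C_i$ is nonempty. The arcs from $t_i$ to $C_i$ force $t_i\in U_i$. No arc of $A_i$ enters $U_i$, so $\delta^-(U_i)$ is an $s$–$t_i$ cut of $G_{C_i}+A_i$ and has at least $\kappa$ arcs. All of $U\setminus U_i$ lies in later regions, from which $G$ has no arc to $C_i$. Hence $\delta^-(U_i)\subseteq\delta^-(U)\subseteq Z$, and $|Z|\ge\kappa$.

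For the second assertion, consider a simple $s$–$t_i$ path in $G+A$. It uses no arc leaving $t_i$. From its last vertex outside $C_i$ onward, it therefore uses only arcs of $G$ and $A_i$. This part is an $s$–$t_i$ path of $G_{C_i}+A_i$, and so it meets every $s$–$t_i$ cut of that graph. ∎

### B.8 Proof of Theorem 3

Compute the layouts of Lemma 6. For every region $(C_i,t_i)$ in every layout, apply Theorem 2 to $(G_{C_i},s,t_i,k)$. Delete all added arcs with head $s$, which does not affect any $s$–$t_i$ cut. Let $K=2^{O(k^2\log k)}$ bound the sizes of the resulting families.

For each layout, each $\kappa\in[k]$ and each $j\in[K]$, construct one augmentation as follows. Let $A_i$ be the $j$-th member of the family for $(C_i,t_i)$, provided that it exists and leaves no $s$–$t_i$ cut of size less than $\kappa$. Otherwise let $A_i=\{(s,t_i)\}$. Combine these by Lemma 7. Also include the empty augmentation, which handles the empty cut. The bounds on size and time follow.

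Let $Z$ be a minimal rooted cut of size $\kappa\in[k]$, and let $S$ be given by Lemma 3. Some layout has a region with $t_i\in S\subseteq C_i$. Then $Z$ is a minimal $s$–$t_i$ cut of $G_{C_i}$, so it is captured there by the $j$-th augmentation for some $j$. For this layout and these $\kappa$ and $j$, Lemma 7 shows that $Z$ is a rooted cut of $G+A$ and that no smaller one exists.

For the many-graph form, output the regions with the augmentations $A_i\cup(\{t_i\}\times C_i)$ instead. Correctness is Lemma 7, applied to $G_{C_i}$ and its one-region layout. ∎

## C Proofs for Section 5

### C.1 Proof of Theorem 4, first part

Write $\ell(v)$ and $r(v)$ for the left and right child of an internal node $v$, and $[a,b]$ for an interval in post-order. The subtree of $v$ is an interval ending at $v$, and $r(v)$ immediately precedes $v$.

A *pair* $(v,y)$ consists of an internal node $v$ and a leaf $y$ in the subtree of $\ell(v)$. Each of the $d$ levels of internal nodes contributes $2^{d-1}$ pairs. Put
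$$S(v,y)=[y,r(v)],\qquad Z(v,y)=\delta^-(S(v,y)).$$

*Claim 1.* The sets $Z(v,y)$ are distinct minimal rooted cuts of size three. If $A$ captures $Z(v,y)$, then no arc of $A$ enters $S(v,y)$.

Write $S=S(v,y)$ and $Z=Z(v,y)$. Two cycle arcs enter $S$. Every node of $S$ is a proper descendant of $v$, and its parent is either $v$ or a later node of $S$. As $\ell(v)\in S$, exactly one chord enters $S$, namely $v\to\ell(v)$. These three arcs determine $v$ and $y$.

In $G_d-Z$, every node outside $S$ is reachable from $s$ along the cycle. The set $S$ is strongly connected, so restoring any arc of $Z$ makes all nodes reachable. Thus $Z$ is minimal.

If $Z$ is a rooted cut of $G_d+A$, its unreachable set is a nonempty subset of $S$. By strong connectivity it is all of $S$, so no arc of $A$ enters $S$. This proves Claim 1.

Fix an augmentation $A$. Call a pair *captured* if $A$ captures its cut. Call an internal node $u$ *active* if some pair $(u,y')$ is captured.

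*Claim 2.* Let $(v,y)$ be captured. Then $y$ lies in the left subtree of every active node on the tree path from $v$ to $y$.

Suppose instead that $y$ lies in the right subtree of an active node $u$ on this path, and let $(u,y')$ be captured. Then $u$ lies in the subtree of $\ell(v)$, and $y'<y\le r(u)<r(v)$ in post-order. Hence
$$I=S(v,y)\cap S(u,y')=[y,r(u)].$$
By Claim 1, no arc of $A$ enters either of the two intersected sets, so none enters $I$.

The interval $I$ is a final segment of the subtree of $r(u)$. Every left child in $I$ is a proper descendant of $r(u)$, and its parent is also in $I$. Thus no chord enters $I$. The two cycle arcs entering $I$ form a rooted cut of $G_d+A$, contradicting that $Z(v,y)$ is minimum. This proves Claim 2.

Let $c(y)$ be the number of captured pairs with leaf $y$. If $c(y)\ge j$, apply Claim 2 to the highest node $v$ for which $(v,y)$ is captured. It shows that the path from the tree's root to $y$ turns left at $j$ consecutive active nodes, where inactive nodes in between are ignored.

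Choose $y$ uniformly at random, by independent fair turns from the root. For each of the $d$ depths, the probability that such a run of $j$ left turns starts at that depth is at most $2^{-j}$, because activity of a node is fixed before the turn there is chosen. Therefore
$$\mathbb E[c(y)]\le\sum_{j\ge1}\min\{1,d\,2^{-j}\}\le\lceil\log d\rceil+1\le\log d+2.$$
So $A$ captures at most $2^d(\log d+2)$ of the $d\,2^{d-1}$ pairs. ∎

### C.2 Proof of Theorem 4, second part

Let $N=2^d$, and number the vertices other than $s$ along the cycle. For every interval $I$ whose length is one of $1,2,4,\dots,2^{d-1}$, the set $\delta^-(I)$ is a minimal rooted cut of size two. Each length contributes at least $N/2$ intervals, so there are at least $dN/2$ such cuts.

Suppose a many-graph output succeeds for $\delta^-(I)$ in region $(C_i,t_i)$. The unreachable set $U\subseteq C_i$ contains $t_i$ and satisfies $\delta^-(U)\subseteq\delta^-(I)$ in the cycle. All vertices outside $I$ remain reachable when $\delta^-(I)$ is deleted, and $I$ is strongly connected. Hence $U=I$, and so $t_i\in I\subseteq C_i$.

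At most $2^j$ intervals of length $2^j$ contain $t_i$, and only lengths $2^j\le|C_i|$ are possible. Region $i$ therefore succeeds for at most $2|C_i|$ of our cuts. Since the regions are disjoint, the output succeeds for at most $2N$ of them, a fraction of at most $4/d$. ∎

### C.3 Proof of Proposition 2

A minimal rooted cut of size at most one is already minimum, so the empty augmentation captures it.

Let $A$ contain an undeletable copy of every arc $e$ for which $\{e\}$ is a rooted cut of $G$. Let $Z$ be a minimal rooted cut of size two, and write $Z=\delta^-(S)$ as in Lemma 3. By minimality, every vertex of $G$ is reachable from $s$, and neither arc of $Z$ is a rooted cut on its own. Thus no arc of $A$ enters $S$, and $Z$ remains a rooted cut of $G+A$. By the choice of $A$, that graph has no rooted cut of size at most one. Hence $A$ captures $Z$. ∎
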